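# Call-by-name and call-by-value in the distant bang calculus: unique standardization, full faithfulness and optimal overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrial, Guerrieri and Kesner proved that their call-by-name and call-by-value embeddings into the distant bang calculus preserve and reflect reachability, and that reduction in this calculus factorizes. We strengthen both theorems. The embeddings induce bijections between permutation classes of reductions, and they have left adjoints on a domain containing all reducts of translated terms. In all three calculi, every class contains exactly one standard reduction, factorization is unique, and needed reduction normalizes. We also show that the call-by-value embedding has optimal worst-case overhead among residual- and nesting-preserving translations, and that no translation can match surface and internal steps one for one.

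## 1. Previous results and what is new

Write **B** for the distant bang calculus [BKRV], **N** for distant call-by-name [A], and **V** for the value substitution calculus [AP]. Arrial, Guerrieri and Kesner [AGK] study embeddings T of **N** and **V** into **B**. Their main results are the following.

- **Simulation and reverse simulation.** We have t →\* u if and only if Tt →\* Tu, with matching numbers of non-administrative steps. The same holds for surface reduction and for internal reduction.
- **Factorization.** In each of the three calculi, if t →\* u, then some reduction from t to u consists of surface steps followed by internal steps.

Both results assert that some reduction with given endpoints exists. The authors leave standardization, normalization and deterministic strategies as future work. They also remark that their embeddings do not form an adjunction in the sense of Sabry and Wadler [SW].

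To my knowledge these remain the strongest results of their kind for **B**. The recent approximation theory of **B** [CCK] relies on this factorization theorem, and its "standardization" corollary is a restatement of it.

Several related results are known.

- For calculi without distance, factorization and normalization [FG] and standardization [EPU] have been transferred along embeddings.
- Standardization holds for the linear substitution calculus, with a residual theory [ABKL], and for call-by-value with commutation rules [GPR].
- A normalizing strategy for **V** is given in [AGL].
- Sound and complete embeddings into a different linear calculus are given in [BB].

This paper proves three theorems, stated precisely in Section 2.

- **Theorem A** strengthens factorization to unique standardization and derives normalization.
- **Theorem B** strengthens simulation and reverse simulation to a bijection between permutation classes, and provides an adjoint.
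- **Theorem C** gives lower bounds on administrative steps, one of which is exactly attained.

Theorem A uses Lévy's permutation equivalence [L] and the classical extraction method [K, HL, GLM], with a box order as in [ABKL]. Its second part is in the style of Melliès [M]. For **N** it is close to known results, so its main content concerns **B** and **V**. The proof of Theorem B refines the diligence argument of [AGK]. Apart from Newman's lemma, the proofs are self-contained.

## 2. Definitions and statements

### The calculi

The terms of **B**, taken up to α-conversion, and the list contexts are

> t, u ::= x | λx.t | t u | t[x←u] | !t | der t
>
> L ::= □ | L[x←u].

The explicit substitution (ES) t[x←u] binds x in t. The terms of **N** and **V** are those without ! and der. A *value* v is a variable or an abstraction. The following rules apply in every context and avoid capture.

| Name | Rule | Calculi |
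|---|---|---|
| dB | L⟨λx.t⟩ u → L⟨t[x←u]⟩ | all three |
| s! | t[x←L⟨!u⟩] → L⟨t{x:=u}⟩ | **B** |
| d! | der L⟨!t⟩ → L⟨t⟩ | **B** |
| s | t[x←u] → t{x:=u} | **N** |
| sV | t[x←L⟨v⟩] → L⟨t{x:=v}⟩ | **V** |

The d!-steps are *administrative*, and all other steps are *principal*. We identify a redex with its root node, and a step with the redex it contracts. Reductions are finite, and ρσ denotes concatenation.

A *box* is an occurrence of:

- in **B**, the operand of a !;
- in **N**, the argument of an application or of an ES;
- in **V**, the body of an abstraction.

Let box(r) be the set of boxes containing the redex r. Its cardinality is the *level* of r. Redexes of level 0 are *surface* and the others are *internal*, as in [AGK]. A reduction is surface (internal) if all its steps are.

Write r ≺ q if box(r) ⊊ box(q). A ≺-minimal redex is called *outermost*.

### Residuals and standard reductions

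We trace redexes by labelling application, ES and der nodes. The rules ignore labels. Labels travel with their nodes and are copied or erased by substitution. The root of the contracted redex disappears with its label, and the ES produced by dB is unlabelled.

Label each redex of t by its own name, and let ρ start at t. The nodes labelled q after ρ form the set q/ρ of *residuals* of q. They are redexes by Lemma 1. We define U/ρ for a set U by taking unions.

Every redex of the target of ρ is a residual of at most one redex of t. It is *created* if it is a residual of none. We say that ρ *uses* q if it contracts q or a residual of q, and that ρ *kills* q if q/ρ = ∅.

A *complete development* of a set U of redexes is a reduction that contracts only residuals of U and kills all of U. *Permutation equivalence* ≡ is the least equivalence that is compatible with concatenation and identifies any two complete developments of the same set. These have the same target by Lemma 3. Terms and ≡-classes of reductions form a category.

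Endpoints do not determine a class. For instance, the two steps from x[x←y[y←z]] in **V** have α-equal targets. They are inequivalent, because they kill different redexes.

A *priority* assigns to each term a total order < on its redexes that extends ≺. No coherence between different terms is required. A reduction r₁⋯rₙ is *standard* if each rᵢ is the least redex used by rᵢ⋯rₙ. Thus a redex, once skipped, is never contracted later.

A redex of a normalizable term t is *needed* if every reduction from t to a normal form uses it.

### Embeddings

Put D(L⟨!s⟩) = L⟨s⟩, and D(s) = der s for terms s of any other form. The embeddings of [AGK] are as follows.

| Term | T = T_N | T = T_V |
|---|---|---|
| x | x | !x |
| λx.t | λx.Tt | !λx.!Tt |
| t u | (Tt) !(Tu) | der(D(Tt) (Tu)) |
| t[x←u] | (Tt)[x←!Tu] | (Tt)[x←Tu] |

Both are injective, since erasing ! and der recovers the source term.

By Lemma 7, every **B**-term s has an administrative reduction η_s to its d!-normal form nf(s). The class and the length of η_s are unique.

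An *exact coding* of **N** or **V** consists of a map T from its terms to d!-normal **B**-terms, together with bijections r ↦ rᵀ from the redexes of t to those of Tt, satisfying two conditions.

- **(E1)** dB-redexes go to dB-redexes, and substitution redexes go to s!-redexes. A redex r is surface if and only if rᵀ is. Also, box(r) ⊆ box(q) if and only if box(rᵀ) ⊆ box(qᵀ).
- **(E2)** If r: t → u, then rᵀ followed by administrative normalization is a reduction Tr from Tt to Tu. Moreover, qᵀ/Tr = (q/r)ᵀ for every redex q of t.

We extend T to reductions by concatenation. An exact coding need not be compositional or computable. Let **B**_T be the set of terms s such that nf(s) is in the image of T.

### Main results

**Theorem A.** The following hold in each of **B**, **N** and **V**.

1. For every priority, every reduction is equivalent to exactly one standard reduction.
2. Every reduction is equivalent to some σι with σ surface and ι internal. The classes of σ and ι, the intermediate term, and the length of σ are uniquely determined.
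3. If t has a normal form, then all maximal sequences of outermost steps from t reach a normal form and have the same length ν(t). Outermost redexes of t are needed, and no reduction from t contains more than ν(t) needed steps.

**Theorem B.** Let T be T_N or T_V. Then T is an exact coding, **B**_T is closed under reduction, and the following hold.

1. If nf(s) = Tt, then for every u the map ρ ↦ η_s Tρ induces a bijection

   > {reductions t →\* u}/≡ ⟶ {reductions s →\* Tu}/≡.

   In particular, T is a fully faithful functor into **B**_T, and it has a left adjoint with unit η.
2. For every priority on the source calculus there is a priority on **B** such that ρ is standard if and only if Tρ is. For this priority, every standard reduction from Tt to a d!-normal term *equals* Tρ for some standard ρ.
3. A reduction ρ is surface (internal) if and only if Tρ is. A redex r is needed if and only if rᵀ is.

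For s = Tt, the full simulation theorem of [AGK] says that one side of the bijection is nonempty exactly when the other is. The adjoint cannot extend to all of **B**, since the normal form x x reduces to no translated term. This agrees with the remark in [AGK].

**Theorem C.**

1. There is a **V**-term that is not strongly bisimilar to any **B**-term, when each step is labelled only as surface or internal.
2. The embedding T_V translates each step into at most 3 steps, and no exact coding achieves a smaller worst-case ratio. More precisely, for each n ≥ 2 there is a surface **V**-reduction ρ of length n+1 such that Tρ has length at least 3n for every exact coding T. Equality holds for T_V.

## 3. Residual theory

This section and the next treat the three calculi together. In **V**, all substitutions are substitutions of values.

Every term is uniquely of the form L⟨h⟩, where h is not an ES. We call h its *head*. Every rule has the form

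> E⟨L⟨h⟩⟩ → L⟨c⟩,

where E is □ u, der □, or t[x←□]. For the substitution rules, c = t{x:=h°}, where:

- h = !h° in **B**;
- h = h° is a value in **V**;
- h = h° is arbitrary and L = □ in **N**.

Whether a node is a redex depends at most on the root constructor of the head of one of its children. The path to that head enters no box. This gives the following property.

**Locality.** A step inside a box b leaves unchanged the nodes outside b, their sets of boxes, and whether they are redexes.

**Lemma 1.** Residuals of a redex are redexes of the same rule.

*Proof.* Consider the properties "the head is an abstraction", "the head is a bang" and, in **V**, "the head is a value". Each is preserved by substitution. Each is also preserved by steps: a step in such a term L⟨h⟩ occurs strictly inside h, occurs inside an argument of L, or fires an ES of L. The last case only changes the list and applies a substitution to h.

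During a step, the children of a surviving node change only by a substitution or by a step. The only exception is that the ESs of the list L in the rule receive new bodies, which does not affect whether they are redexes. ∎

Fix a set A of labels, and call an ES *active* if its label belongs to A. We use a multiplicity weight of the kind familiar from proofs of finite developments. For a map φ from variables to positive integers, define

> w(x, φ) = φ(x)
>
> w(λx.t, φ) = 1 + w(t, φ[x:=1])
>
> w(t u, φ) = 1 + w(t, φ) + w(u, φ)
>
> w(!t, φ) = w(der t, φ) = 1 + w(t, φ)
>
> w(t[x←u], φ) = 1 + w(u, φ) + w(t, φ[x:=k]).

In the last line, k = w(u, φ) if the ES is active, and k = 1 otherwise.

**Lemma 2.** Every dB-step, every d!-step, and every step firing an active ES strictly decreases w(·, φ).

*Proof.* Structural induction gives three facts.

- The weight w(t, φ) is monotone in φ and depends only on the values of φ on the free variables of t.
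- We have w(t{x:=u}, φ) = w(t, φ[x:=w(u, φ)]).
- Given L and φ, there are m ≥ 0 and ψ such that w(L⟨s⟩, φ) = m + w(s, ψ) for all s. The map ψ agrees with φ outside the variables bound by L.

By the first fact it suffices to treat root steps, for all φ. By the third, a root dB-step lowers the weight by 1, since the new ES is inactive. A root d!-step lowers it by 2.

For an active redex t[x←L⟨h⟩], put k = m + w(h, ψ). The weight before the step is 1 + k + w(t, φ[x:=k]). The weight afterwards is

> m + w(t, ψ[x:=w(h°, ψ)]) ≤ k + w(t, φ[x:=k]).

Here we used m ≤ k, w(h°, ψ) ≤ k, and the fact that L captures no variable of t. ∎

**Lemma 3.** Complete developments of a set U exist and have bounded length. They all have the same target and the same residual relation. Hence equivalent reductions have the same target and the same residual relation.

*Proof.* Label every redex by its name and take A = U. By Lemma 1, complete developments are the maximal sequences of steps contracting nodes labelled in A. Lemma 2 bounds their length. By Newman's lemma, it remains to prove that these steps are locally confluent on labelled terms.

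Redexes at disjoint positions commute. So let one redex be E⟨L⟨h⟩⟩ → L⟨c⟩ at the root, and let q be the other.

Suppose that q lies in the term carried by E, in h, or in an argument of L. Contract the root after q on one side, and all copies of q after the root on the other. The results agree, because steps are stable under substitution.

Otherwise q is an ES of L, say L = L₁⟨L₂[y←a]⟩. It rewrites any b[y←a] to L′⟨bθ⟩, where the list L′ and the substitution θ for y depend only on a. Since y is not free in E, the two orders of contraction both give

> L₁⟨L′⟨(L₂⟨c⟩)θ⟩⟩,

with the same labels. ∎

From now on, U also denotes any complete development of U, and d(U) is the maximal length of one. For sets U and W of redexes of the same term,

> U (W/U) ≡ W (U/W),  (1)

because both sides are complete developments of U ∪ W. If q ∈ U, then q (U/q) ≡ U and d(U/q) < d(U).

**Lemma 4 (left cancellation).** If rρ ≡ rσ, then ρ ≡ σ.

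*Proof.* Define the projection ρ/U up to ≡ as follows. The empty reduction projects to the empty reduction, and

> (qρ)/U = (q/U) (ρ/(U/q)).

It follows that (ρσ)/U ≡ (ρ/U)(σ/(U/ρ)).

We claim that if ρ completely develops W, then ρ/U completely develops W/U. We use induction on ρ. The empty case is clear. If ρ = qρ′, then q/U ⊆ W/U. By induction, ρ′/(U/q) completely develops (W/q)/(U/q). By (1) and Lemma 3, this set equals (W/U)/(q/U). This proves the claim.

The claim, the concatenation formula and Lemma 3 show that projection respects ≡. Finally, (rρ)/{r} = ρ and (rσ)/{r} = σ. ∎

## 4. Proof of Theorem A

**Lemma 5.** Let r ≠ q be redexes of a term, with r ⊀ q. Then q has exactly one residual q′ after r, and q′ has the same level as q. Every redex p′ ≺ q′ is a residual of a redex p ≺ q.

*Proof.* Suppose first that some box b contains r but not q. Then q and all its ≺-predecessors, before and after the step, lie outside b. Locality gives the result.

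Otherwise box(r) = box(q). Let b be their innermost box, or the whole term if they are surface. The only part that a step copies or erases is h°. Every redex in h° has higher level than r, so q is not in h°. Inspection of the rules now shows that q survives exactly once, at the surface of b.

If q is surface, then q′ has no predecessors. Otherwise its predecessors lie outside b, and locality applies. ∎

Induction on ρ gives the following consequence.

**Persistence.** Suppose that ρ uses no redex p ≺ q. Until a residual of q is contracted, q has exactly one residual. That residual has the level of q, and its predecessors are residuals of predecessors of q.

**Lemma 6.** Fix a priority and a nonempty reduction ρ. The least redex used by ρ is also the least redex killed by ρ. Hence this redex, and whether a reduction is empty, depend only on the ≡-class.

*Proof.* Let q be the least used redex. No p ≺ q is used, so by persistence the only residual of q is eventually contracted. Thus q is killed.

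If q′ is killed, then by persistence ρ uses q′ or some p ≺ q′. Hence q ≤ q′. By Lemma 3, the set of killed redexes is invariant under ≡. ∎

### Part 1: standardization

*Uniqueness.* By Lemma 6, two equivalent standard reductions are both empty or have the same first step. Cancel that step by Lemma 4 and use induction on the length.

*Existence.* Every reduction has the form ρ = U₁⋯Uₙ, for example with singleton sets. For fixed n, we use lexicographic induction on (d(Uₙ), …, d(U₁)).

If ρ is empty, it is standard. Otherwise let q be the least redex used by ρ. By persistence, q has a single residual until that residual is contracted, say during Uₖ. For j ≤ k, let qⱼ be its residual at the start of Uⱼ.

The contracted residual descends both from qₖ and from a member of Uₖ, so qₖ ∈ Uₖ. By (1),

> qⱼ (Uⱼ/qⱼ) ≡ Uⱼ qⱼ₊₁ for j < k, and qₖ (Uₖ/qₖ) ≡ Uₖ.

Therefore

> ρ ≡ q (U₁/q₁) ⋯ (Uₖ/qₖ) Uₖ₊₁ ⋯ Uₙ.

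Since d(Uₖ/qₖ) < d(Uₖ), the part after q has a standard equivalent σ by induction. As qσ ≡ ρ, Lemma 6 shows that q is the least redex used by qσ. Thus qσ is standard.

### Part 2: factorization

Choose a priority that puts lower levels first. We claim that levels never decrease along a standard reduction. Indeed, if rᵢ₊₁ had lower level than rᵢ, it would lie outside the innermost box of rᵢ. By locality it would be a residual of a redex smaller than rᵢ, contradicting standardness. Part 1 now gives existence.

For uniqueness, let σι ≡ σ′ι′ be two factorizations. We use induction on the length of σ.

If σ is empty, then by locality no surface redex is killed. So σ′ is empty, and ι ≡ ι′.

If σ = rσ₁, then σ′ι′ kills r. By persistence, r has a single surface residual until it is contracted, and this must happen in σ′. By Lemma 5 and (1), two distinct surface steps from a term close into a square of single surface steps. Moving the residual of r to the front through these squares gives σ′ ≡ rσ₁′, where σ₁′ is surface and one step shorter than σ′. Cancel r and apply the induction hypothesis.

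### Part 3: normalization

A reduction to normal form kills every redex. By persistence it therefore uses every outermost redex, so outermost redexes are needed.

By Lemma 6, a standard reduction to normal form always contracts the least redex of the current term. By Part 1, t therefore has an outermost reduction to normal form.

By Lemma 5 and (1), distinct outermost steps close into a square of single outermost steps. Induction on n now shows the following: if a term has an outermost reduction of length n to normal form, then each outermost step from it leads to a term with such a reduction of length n−1. So all maximal outermost sequences from t have the same finite length ν(t).

Call a set U of redexes needed if every reduction to normal form uses a member of U. Write t/U for the target of U.

*Claim.* The term t/U is normalizable and ν(t/U) ≤ ν(t). The inequality is strict if U is needed.

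We use induction on ν(t). If ν(t) = 0, then U is empty and not needed. Otherwise take an outermost step e: t → t₁.

- If e ∈ U, then t/U = t₁/(U/e). By induction, ν(t/U) ≤ ν(t₁) < ν(t).
- If e ∉ U, then by persistence e/U is a single outermost redex. By (1), it leads from t/U to t₁/(U/e). Hence

  > ν(t/U) = 1 + ν(t₁/(U/e)) ≤ 1 + ν(t₁) = ν(t).

  If U is needed, then U/e is needed, and the inequality is strict by induction.

Applying the claim to singletons shows that no step increases ν and that every needed step decreases it. This proves Theorem A. ∎

## 5. Proof of Theorem B

### Administrative steps

**Lemma 7.** Let r be a dB-step or a d!-step of **B**.

1. Every other redex has exactly one residual. A dB-step keeps all boxes, and a d!-step removes exactly one. No box is added, and no surviving node enters or leaves a surviving box.
2. The step r creates at most one d!-redex, and this redex has the same set of boxes as r.

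Moreover, every term has an administrative reduction to d!-normal form. All such reductions are equivalent and have the same length.

*Proof.* Neither rule performs a substitution, and item 1 follows by inspection. For item 2, the der nodes below r keep their operands. A der node above r can become a redex only if r is the head of its operand. At most one node is in that position, and no box separates it from r.

Administrative steps decrease the size of the term. By item 1 and (1), two distinct administrative steps close into a square of single administrative steps. The last assertion follows by induction on the size. ∎

### The embeddings are exact

**Lemma 8.** Both T_N and T_V are exact codings. The coding T_N uses no administrative steps. The coding T_V uses none for an sV-step, and one or two for a dB-step. It uses two exactly when the dB-redex is the head of the function part of an application and its contractum has a value as head.

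*Proof.* For both maps, the application and ES nodes of t correspond bijectively to those of Tt, and T(L⟨t⟩) = (TL)⟨Tt⟩. We transport labels along this bijection. All equations and steps below respect labels, which gives the residual condition in (E2).

*Call-by-name.* The term Tt contains no der, all its ESs are redexes, and its head is an abstraction exactly when that of t is. Boxes correspond bijectively. Induction gives T(t{x:=u}) = (Tt){x:=Tu}. Thus redexes and steps correspond one to one.

*Call-by-value: (E1).* For a value v, write Tv = !v̂. There are two possibilities for a term t.

- If t = L⟨v⟩, then Tt = (TL)⟨!v̂⟩ and D(Tt) = (TL)⟨v̂⟩.
- If the head of t is an application, then the head of Tt is a dereliction and D(Tt) = der(Tt).

Hence a node of t is a redex exactly when the corresponding node of Tt is, and no der node of Tt is a redex.

Each abstraction of t gives one or two boxes of Tt. These contain exactly the translations of the redexes in its body. The remaining boxes contain only a variable. This proves (E1).

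*Call-by-value: (E2).* The head of Tt is never a variable, so D commutes with substitution on Tt. Induction on t then gives

> T(t{x:=v}) = (Tt){x:=v̂}.

For root steps we obtain

> T(t[x←L⟨v⟩]) = (Tt)[x←(TL)⟨!v̂⟩] → T(L⟨t{x:=v}⟩)

by one s!-step, and

> T(L⟨λx.t⟩ u) = der((TL)⟨λx.!Tt⟩ (Tu)) → der (TL)⟨(!Tt)[x←Tu]⟩ → T(L⟨t[x←u]⟩)

by a dB-step followed by a d!-step.

We continue by induction on the context of the step. The only nontrivial case is t u → t′ u. There the induction hypothesis gives a reduction from Tt to Tt′, and we need one from D(Tt) to D(Tt′).

Suppose that the head of t is a value. Any step from a term L⟨!s⟩ leads to some L′⟨!s′⟩, and the step at the same node leads from L⟨s⟩ to L′⟨s′⟩. Deleting the head bang throughout therefore gives the required reduction.

Suppose that the head of t is an application. Perform the given reduction under der, reaching der(Tt′). This is D(Tt′), unless the head of t′ is a value. In that case one more d!-step reaches D(Tt′).

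An application at the head remains at the head unless it is itself contracted. So the extra step occurs only when the contracted redex is a dB-redex and is the head of t. This holds for at most one enclosing application. ∎

For the rest of this section, T is T_N or T_V. By Lemmas 7 and 8, each administrative step of Tr contracts the *only* d!-redex of its term, and that redex has the same boxes as rᵀ. In particular, Tρ is a uniquely determined reduction. It is surface (internal) exactly when ρ is.

### Reading back arbitrary reductions

For s ∈ **B**_T, define s♭ by T(s♭) = nf(s). By Lemma 7, a principal redex r of s has exactly one residual after η_s. Define the redex r♭ of s♭ by requiring this residual to be (r♭)ᵀ. The map r ↦ r♭ is injective, because a redex is a residual of at most one redex.

Let r: s → s′ be principal. For an administrative step a from s, equation (1) gives a (r/a) ≡ r (a/r). Here r/a is a single principal redex, and a/r consists of administrative redexes. Applying this along η_s gives

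> η_s (r♭)ᵀ ≡ rα

for some administrative reduction α. Append the administrative normalization of the common target. Then (E2) and Lemma 7 give

> η_s T(r♭) ≡ r η_{s′}.

In particular, s′ ∈ **B**_T and r♭ leads from s♭ to s′♭.

If instead a: s → s′ is administrative, then s′ ∈ **B**_T, s′♭ = s♭, and η_s ≡ a η_{s′}.

Thus **B**_T is closed under reduction. For σ: s →\* s′, define σ♭ by dropping the administrative steps and replacing each principal step r by r♭. Then (Tρ)♭ = ρ, and induction on σ gives

> σ η_{s′} ≡ η_s T(σ♭).  (2)

Let W be a set of principal redexes of s. Taking its residuals along both sides of (2), and using Lemma 3 and (E2), gives

> (W/σ)♭ = W♭/σ♭.  (3)

Apply (3) to the prefixes of σ and use injectivity. For every principal redex r of s, this yields

> σ uses r if and only if σ♭ uses r♭.  (4)

### Part 1: the bijection

We first show that ♭ and T respect ≡. Both commute with concatenation, so it suffices to consider complete developments.

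Let σ completely develop a set whose principal part is W. By (3), σ♭ contracts only residuals of W♭ and kills W♭. So σ♭ completely develops W♭, and ♭ respects ≡.

Conversely, every complete development ρ of W♭ equals σ♭ for some complete development σ of W. This follows by induction on ρ. If ρ is empty, so is W. Otherwise the first step of ρ is r♭ for some r ∈ W. By (3), the rest of ρ completely develops (W/r)♭, and the induction hypothesis applies.

Now let ρ₁ and ρ₂ completely develop a set U of redexes of t. Lift them to complete developments σ₁ and σ₂ of Uᵀ. These are equivalent and have a common target s′. Since η_{Tt} is empty, (2) gives

> Tρ₁ ≡ σ₁ η_{s′} ≡ σ₂ η_{s′} ≡ Tρ₂.

Thus T respects ≡.

For ρ: s♭ →\* u, we have (η_s Tρ)♭ = ρ. For σ: s →\* Tu, equation (2) reads σ ≡ η_s T(σ♭). So the two maps are mutually inverse on classes. This is the universal property making ♭ left adjoint to T, with unit η. The case s = Tt is full faithfulness.

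### Part 2: standard reductions

Given a priority on the source calculus, define one on **B** as follows.

- On Tt, transport the order from t. By (E1), it extends ≺.
- On a term with exactly one d!-redex a, list first the redexes p ≺ a, then a, then the rest. Order each group compatibly with ≺.
- On all other terms, take any total order extending ≺.

By (4), the standardness condition holds at a principal step rᵀ of Tρ exactly when it holds at the step r of ρ. So if Tρ is standard, then ρ is standard.

Conversely, let ρ be standard. It remains to check an administrative step a in the translation Tr of a step r of ρ. The redexes smaller than a are those p with p ≺ a. All steps of Tr have the same boxes, so by locality these are the untouched redexes p ≺ rᵀ. The standardness condition at rᵀ says that they are never used afterwards. Hence Tρ is standard.

Finally, let σ be a standard reduction from Tt to a d!-normal term. Its target belongs to **B**_T, so it is of the form Tu. Let ρ be the standard equivalent of σ♭. Then σ ≡ Tρ, and both reductions are standard. Theorem A gives σ = Tρ.

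### Part 3: needed redexes

The assertion about surface and internal reductions was proved after Lemma 8. By the bijection on redexes, T and ♭ both send reductions to normal form to reductions to normal form. By (4), they preserve whether r, respectively rᵀ, is used. Hence r is needed exactly when rᵀ is. This proves Theorem B. ∎

## 6. Proof of Theorem C

### Part 1: no step-for-step translation exists

Let μ(t) be the supremum of the lengths of internal reductions from t. Strongly bisimilar terms have the same value of μ.

Put δ = λx.((x x)[y←x]). In **V** there is a cycle of surface steps

> δ δ → (x x)[y←x][x←δ] → (δ δ)[y←δ] → δ δ.

Each copy of δ allows exactly one internal step. The values of μ along the cycle are therefore 2, 1, 3, 2. A **B**-term bisimilar to δ δ would have an infinite sequence of surface steps, each of which changes μ.

In **B**, the value of μ is determined by the multiset of contents of the maximal boxes. A surface dB-step leaves this multiset unchanged. So the infinite sequence would consist only of s!-steps and d!-steps.

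Label every ES of its first term as active. Neither s! nor d! produces an inactive ES, so by Lemma 2 every step decreases the weight. This is a contradiction.

### Part 2: the factor 3 is optimal

The upper bound is Lemma 8. For the lower bound, we show that a shared curried function forces any exact coding to put two boxes between consecutive function bodies.

**The reduction.** Let x, y, z, f, g be distinct variables, and define

> vₙ₊₁ = z, and vᵢ = λx.(vᵢ₊₁[y←z]) for 1 ≤ i ≤ n.

Let Rᵢ be the displayed ES in vᵢ. It is an sV-redex, and R₁ ≺ ⋯ ≺ Rₙ in v₁. Write f zⁱ for f applied to i copies of z, and put

> cᵢ = (g g)[g←f zⁱ] for 1 ≤ i < n,
>
> t = (z (f zⁿ) c₁ ⋯ cₙ₋₁)[f←v₁].

Let r: t → u be the root step, which makes n copies of v₁.

For 1 ≤ i ≤ n, the term v₁ zⁱ reduces by i surface dB-steps to a term L⟨vᵢ₊₁⟩. The residual of Rᵢ is then an ES of L, and so is surface.

Let ρ consist of r followed by these n steps in v₁ zⁿ. By Lemma 8, its translation under T_V has 2(n−1)+1 administrative steps, and hence length 3n.

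**Gaps.** Let T be any exact coding. Each Rᵢᵀ has n ≥ 2 residuals after Tr, and administrative steps copy nothing. So all the Rᵢᵀ lie in the term F substituted by rᵀ, and that step makes n copies of F. Let s be its target, before administrative normalization.

By (E1), box(Rᵢᵀ) ⊆ box(Rᵢ₊₁ᵀ). Let γᵢ be the number of boxes that contain Rᵢ₊₁ᵀ but not Rᵢᵀ. These boxes lie inside F. Hence the same inclusions and the same gaps γᵢ hold in each copy of F in s. By Lemma 7, dB-steps and d!-steps preserve such inclusions and never increase gaps or levels.

In u, the boxes of a residual of Rᵢ are included in those of a residual of Rᵢ₊₁ only if both residuals lie in the same copy of v₁. By (E1) and (E2), the residuals in one copy of F therefore correspond to the residuals in one copy of v₁. This matches the copies of F bijectively with the copies of v₁.

**Claim.** For 1 ≤ i < n, we have γᵢ ≥ 2.

Starting from u, perform the i dB-steps in the instance of cᵢ. We reach a term u′ containing the surface redex

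> q = (g g)[g←L⟨vᵢ₊₁⟩].

Let R and R′ be the residuals of Rᵢ and Rᵢ₊₁ in this subterm. Since R is surface, Rᵀ has level 0. Only dB-steps and d!-steps lead from s to Tu′, so the level of R′ᵀ is at most γᵢ.

Contracting q gives R′ two residuals, both internal. It also creates the surface redex vᵢ₊₁ vᵢ₊₁. Write the surface redex qᵀ as a[k←L′⟨!G⟩]. Since R′ᵀ is duplicated, it lies in G.

We show that the variable k has a surface occurrence in a. Suppose not. Then substituting G for k changes only the contents of boxes of a. In particular, the root constructor of the head of the contracted subterm does not change. Consequently, contracting qᵀ creates no surface redex, either inside that subterm or above it.

Since Tu′ is d!-normal, the resulting term has no surface d!-redex. By locality, all subsequent administrative steps are internal and create no surface redex. Thus Tq creates no surface redex. This contradicts (E1) and (E2), because q creates one.

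So one copy of G is placed at the surface. The residual of R′ᵀ in that copy is internal after administrative normalization, and therefore also before it. Hence R′ᵀ lies in a box strictly inside G. Since G is itself a box of Tu′, the level of R′ᵀ is at least 2. This proves the claim.

**Counting.** In s, take the copy of F that corresponds to the copy of v₁ in v₁ zⁿ. Its residual of R₁ᵀ is internal in Tu, and hence also in s. So its residual of Rₙᵀ has level at least

> 1 + γ₁ + ⋯ + γₙ₋₁ ≥ 2n − 1

in s. At the end of Tρ, this residual is surface.

After s, the reduction Tρ contains only dB-steps and d!-steps. By Lemma 7, dB-steps preserve levels, and each d!-step lowers a level by at most one. So Tρ contains at least 2n−1 administrative steps in addition to its n+1 principal steps. Its length is at least 3n. ∎
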